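\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcounter{thm}[section]
\renewcommand{\thethm}{\thesection.\arabic{thm}}
\newenvironment{thm}[1]{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm. #1.}\ \itshape}{\par\medskip}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\qeds}{\qed\par\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}\newcommand{\bm}{\mathbf m}
\newcommand{\EE}{\mathcal E}\newcommand{\MM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}\newcommand{\RR}{\mathbb R}\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}\newcommand{\T}{\mathrm T}
\newcommand{\TIL}{\mathrm{TIL}}

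\begin{document}
\title{The last two bipolar comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that nonnegative sectional curvature implies the 3(2)-tree comparison, and that the 3(3)-tree comparison is strictly weaker than the 4(1)-tree comparison.
Hence the nontrivial bipolar comparisons define exactly three classes of Riemannian manifolds.
We also show that the 3(3)-tree comparison is independent of the MTW condition, and that nonnegative cross-curvature has no globalization theorem.
\end{abstract}

\section{Introduction}

All manifolds are smooth, connected and complete.
Distances are written as $|a-b|$, and $\log_px$ stands for the initial velocity of some minimizing geodesic $[0,1]\to M$ from $p$ to $x$.

\parbf{Bipolar trees.}
Let $T$ be a finite tree.
An array of points labeled by its vertices meets the \emph{$T$-tree comparison} if it has a model in the Hilbert space $\HH$, in which distances between adjacent vertices are unchanged and no other distance is smaller.
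A space meets the comparison if all such arrays in it do.
This notion is due to Nina Lebedeva, Anton Petrunin and Vladimir Zolotov \cite{LPZ}.

The \emph{$m(n)$-tree} has two adjacent \emph{poles} $p$ and $q$, leaves $x_1,\dots,x_m$ attached to $p$, and leaves $y_1,\dots,y_n$ attached to $q$.
It is also written as $p/x_1\dots x_m(q/y_1\dots y_n)$, and such trees are called \emph{bipolar}.
The diagram shows the trees 3(2) and 3(3).

\begin{center}
\begin{tikzpicture}[thick,v/.style={circle,draw,fill=white,inner sep=2.5pt}]
\foreach \h in {-.7,0,.7}{\draw (0,0)--(-.8,\h) node[v]{};}
\foreach \h in {-.5,.5}{\draw (1,0)--(1.8,\h) node[v]{};}
\draw (0,0) node[v]{}--(1,0) node[v]{};
\foreach \h in {-.7,0,.7}{\draw (5,0)--(4.2,\h) node[v]{};\draw (6,0)--(6.8,\h) node[v]{};}
\draw (5,0) node[v]{}--(6,0) node[v]{};
\end{tikzpicture}
\end{center}

\parbf{Earlier work.}
Denote by $\TIL_p$ the interior of the set of initial velocities of minimizing geodesics from $p$.
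A manifold is \emph{CTIL} if all the sets $\TIL_p$ are convex.
It is \emph{MTW$^{\not\perp}$}, or has \emph{nonnegative cross-curvature}, if
\begin{equation}\label{eq:MTW}
\frac{\partial^4}{\partial s^2\,\partial t^2}\Big|_{s=t=0}\,|\exp_p(sX)-\exp_p(W+tY)|^2\le0
\end{equation}
for all $p$, $W\in\TIL_p$ and $X,Y\in\T_p$.
If this is required only for $X\perp Y$, we get the \emph{MTW} condition of Xi-Nan Ma, Neil Trudinger and Xu-Jia Wang \cite{MTW}.

The 1(1)-tree comparison holds in every metric space.
By \cite{LPZ}, for Riemannian manifolds the comparisons 2(1), 2(2) and 3(1) are equivalent to nonnegative sectional curvature.
The main theorem of that paper says that the 4(1)-tree comparison is equivalent to CTIL together with MTW$^{\not\perp}$, and that it implies all bipolar comparisons.
According to a recent preprint \cite{OAI}, MTW implies CTIL for compact manifolds, so in the compact case CTIL may be dropped here; we do not use this.

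These results leave out the trees 3(2) and 3(3).
Nina Lebedeva \cite{L} proved that a manifold with the 3(3)-tree comparison and an open flat subset is flat, so this comparison is strictly stronger than nonnegative curvature.
The position of 3(2), and the relation of 3(3) to 4(1) and to MTW, remained open.

\parbf{Results.}
Let $\MM_{m(n)}$ be the class of Riemannian manifolds that meet the $m(n)$-tree comparison, and let $\MM_{\ge0}$ be the class of nonnegatively curved ones.

\begin{thm}{Main theorem}\label{thm:main}
We have
\[\MM_{\ge0}=\MM_{3(2)}\supsetneq\MM_{3(3)}\supsetneq\MM_{4(1)}.\]
Thus, for $m\ge n\ge1$ and $m\ge2$, the class $\MM_{m(n)}$ is one of three distinct classes:
$\MM_{\ge0}$ if $m\le3$ and $n\le2$; the class $\MM_{3(3)}$; or the class of CTIL and MTW$^{\not\perp}$ manifolds if $m\ge4$.
\end{thm}

Given the results just quoted, the main theorem follows from the next two.

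\begin{thm}{Theorem}\label{thm:32}
Every Riemannian manifold with nonnegative sectional curvature meets the 3(2)-tree comparison.
\end{thm}

\begin{thm}{Theorem}\label{thm:33}
There are CTIL metrics on $\RP^3$, arbitrarily $C^3$-close to the round one, with the following properties.
\begin{itemize}
\item[(a)] The 3(3)-tree comparison holds.
\item[(b)] MTW fails; hence so does the 4(1)-tree comparison.
\item[(c)] For some $\ell_0>0$, inequality \eqref{eq:MTW} holds for all $X,Y$ whenever $|W|<\ell_0$, and every bipolar comparison holds for the arrays with $|p-q|<\ell_0$.
\end{itemize}
\end{thm}

Positively curved manifolds that are not MTW were first found by Young-Heon Kim \cite{K}.
Parts (b) and (c) say more: local MTW$^{\not\perp}$ does not imply global MTW$^{\not\perp}$, or even MTW.
This answers the globalization question in \cite{LPZ}.

It was also suggested in \cite{LPZ} that 3(3) might be equivalent to CTIL together with MTW.
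By Theorem~\ref{thm:33} and the following one, both implications fail.

\begin{thm}{Theorem}\label{thm:mtw}
There are metrics on $\RP^2$, arbitrarily $C^3$-close to the round one, that are CTIL and MTW but violate the 3(3)-tree comparison.
In particular, they are not MTW$^{\not\perp}$.
\end{thm}

Theorem~\ref{thm:32} is proved in Sections \ref{sec:stress}--\ref{sec:32}, Theorem~\ref{thm:33} in Sections \ref{sec:round}--\ref{sec:33}, and Theorem~\ref{thm:mtw} in Section~\ref{sec:mtw}.
The last two proofs use only Lemma~\ref{lem:dual} from the first.

\section{Stresses}\label{sec:stress}

We work with the inequalities dual to a tree comparison.
Convex cones of squared distances and their extreme rays were used for related problems in \cite{LP,LPZ2}.

A \emph{stress} on a point array assigns to each point $z$ a vector $\bz$ in a Euclidean space, so that the sum of these vectors is zero.
Its \emph{energy} is
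\[\EE=-\tfrac12\sum_{z,w}\ip\bz\bw\,|z-w|^2.\]
The energy is linear in the Gram matrix of the stress.
For an array in $\HH$ it equals $|\sum\bz\otimes z|^2$, and so it is nonnegative.
A stress is \emph{admissible} for a tree if $\ip\bz\bw\ge0$ whenever $z$ and $w$ are not adjacent.

\begin{thm}{Lemma}\label{lem:dual}
An array meets a tree comparison if and only if all admissible stresses on it have nonnegative energy.
\end{thm}

\parit{Proof.}
Consider the matrices $D_{zw}=|\tilde z-\tilde w|^2-N_{zw}$, where $\tilde z,\tilde w\in\HH$ and $N$ is symmetric, nonnegative, and zero on the edges and on the diagonal.
They form a convex cone, which is closed because the tree is connected.
The comparison says that the matrix of squared distances lies in this cone.

Every linear functional has the form $-\frac12\sum G_{zw}D_{zw}$, where $G$ is symmetric with zero row sums.
It is nonnegative on the cone exactly when $G$ is positive semidefinite and $G_{zw}\ge0$ for nonadjacent pairs; that is, when $G$ is the Gram matrix of an admissible stress.
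\qeds

\begin{thm}{Lemma}\label{lem:signs}
In an admissible stress for a bipolar tree, adjacent vertices have nonpositive scalar product.
\end{thm}

\parit{Proof.}
For a leaf and its pole, multiply the zero sum by the vector of the leaf.
For the poles, set $\bx=\sum\bx_i$.
Multiplying the zero sum by $\bx$ gives $|\bx|^2\le-\ip\bp\bx$, so $|\bx|\le|\bp|$.
Multiplying it by $\bp$ gives $\ip\bp\bq\le-|\bp|^2-\ip\bp\bx\le0$.
\qeds

Until the end of Section~\ref{sec:32}, all arrays lie in a nonnegatively curved manifold $M$.
A stress is \emph{centered} at a point $c$ of the array if all the other points have pairwise nonnegative products.
By Toponogov's theorem, $\log_c$ preserves distances to $c$ and does not decrease other distances.
Hence \emph{centered stresses have nonnegative energy}.
This is a vector form of the Lang--Schroeder--Sturm inequality \cite{LS,S}.

The next lemma moves a stress along a geodesic.

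\begin{thm}{Jensen lemma}\label{lem:jensen}
Let $\gamma\colon\RR\to M$ be a geodesic.
Consider an array made of \emph{axial} points $\gamma(t_a)$ and \emph{free} points $z$.
Suppose two stresses agree at the free points, and their axial vectors $\bv_a$ and $\bv_a'$ satisfy $\sum t_a\bv_a=\sum t_a\bv'_a$.
Assume that
\begin{itemize}
\item[(i)] for each free $z$, the product $\ip\bz{\bv_a-\bv'_a}$ is negative for at most one $a$;
\item[(ii)] if $\gamma$ is not minimizing between $t_a$ and $t_b$, then $\ip{\bv_a}{\bv_b}\ge0\ge\ip{\bv'_a}{\bv'_b}$.
\end{itemize}
Then the energies satisfy $\EE\ge\EE'$.
\end{thm}

\parit{Proof.}
Let $\sigma$ be the speed of $\gamma$.
By (ii), it suffices to compare the energies after replacing the distances between axial points by $\sigma|t_a-t_b|$.
The functions $f_z(t)=|z-\gamma(t)|^2-\sigma^2t^2$ are concave.
The modified energy of the first stress equals
\[\sigma^2\Big|\sum_a t_a\bv_a\Big|^2-\sum_z\sum_a\ip\bz{\bv_a}f_z(t_a)\]
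plus terms that involve only free points.
So the difference of the two energies is $-\sum_z\sum_a\lambda_{z,a}f_z(t_a)$, where $\lambda_{z,a}=\ip\bz{\bv_a-\bv_a'}$.
We have $\sum_a\lambda_{z,a}=\sum_at_a\lambda_{z,a}=0$.
By (i) and Jensen's inequality, each inner sum is nonpositive.
\qeds

\section{Orthants and pentagons}\label{sec:pent}

We say that some vectors \emph{fit in an orthant} if their span has a linear isometric embedding into some $\RR^N$ that gives them nonnegative coordinates; in other words, if their Gram matrix is completely positive.
Nonnegative combinations of such vectors also fit in an orthant.
We use two known facts about vectors with pairwise nonnegative products.
\begin{itemize}
\item Any four such vectors fit in an orthant \cite{MM}.
\item Join two vectors by an edge if their product is positive.
If this graph has no odd cycle of length at least 5, then the vectors fit in an orthant \cite{KB}.
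\end{itemize}
Together with the first fact, the next lemma is a dual form of the argument with pivotal trees in \cite{LPZ}.

\begin{thm}{Lemma}\label{lem:orthant}
Consider an admissible stress for a bipolar tree.
Suppose its Gram matrix is a sum of Gram matrices of stresses, in each of which either the leaves fit in an orthant, or the leaves have pairwise nonnegative products and $\bq=0$.
Then its energy is nonnegative.
\end{thm}

\parit{Proof.}
Realize the stress as an orthogonal sum.
Split the summands of the first kind further into scalar stresses with nonnegative leaves.
Let $\gamma$ be a geodesic that minimizes from $\gamma(0)=p$ to $\gamma(1)=q$.

Take a scalar summand in which some leaf is nonzero, and let $p_k$ and $q_k$ be its values at the poles.
Then $p_k+q_k<0$.
Replace these two values by the single value $p_k+q_k$ at a new point $\gamma(q_k/(p_k+q_k))$.
Doing this for all such summands, we get an orthogonal sum of centered stresses, so $\EE'\ge0$.

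In the new stress every leaf has nonpositive product with every axial vector.
In the old one, $\ip{\bx_i}\bq\ge0$ and $\ip{\by_j}\bp\ge0$.
So a negative product in \ref{lem:jensen}(i) can occur only at $p$ for $x_i$, and only at $q$ for $y_j$.
In both stresses the axial vectors are pairwise orthogonal, except possibly those at $p$ and $q$.
Hence $\EE\ge\EE'$.
\qeds

For the 3(2)-tree we will meet the following condition:
\begin{equation}\label{eq:six}
\ip{\bx_1}{\bx_2},\ \ip{\bx_2}{\bx_3},\ \ip{\bx_3}{\by_2},\ \ip{\by_2}{\by_1},\ \ip{\by_1}{\bx_1},\ \ip{\bx_2}{\bq}\ >0.
\end{equation}

\begin{thm}{Lemma}\label{lem:pent}
Suppose $\bx_1,\bx_2,\bx_3,\by_1,\by_2\in\RR^3$ have pairwise nonnegative products and do not fit in an orthant.
Let $\bq\in\RR^3$ be a nonzero vector with $\ip\bq{\bx_i}\ge0\ge\ip\bq{\by_j}$ for all $i,j$.
Then, after renumbering, $\bx_1,\bx_2,\bx_3,\by_2,\by_1$ are consecutive edges of a pentagonal cone, and \eqref{eq:six} holds.
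\end{thm}

\parit{Proof.}
The cone spanned by the five vectors is not spanned by four of them, so it is a cone over a convex pentagon.
Suppose two consecutive edges are orthogonal.
Together with the inner normal to their face, they form an orthogonal basis in which all five vectors have nonnegative coordinates.
So consecutive edges have positive products.

If the cyclic order is $\by_1,\bx_1,\by_2,\bx_2,\bx_3$, then the diagonal $\by_1\by_2$ crosses the diagonals $\bx_1\bx_2$ and $\bx_1\bx_3$.
The functional $\ip\bq\cdot$ must vanish at the crossings, and hence on all five vectors.
This is impossible, so the order is as stated.
Finally, if $\ip\bq{\bx_2}=0$, then the crossing of $\bx_2\by_1$ with $\bx_1\bx_3$ shows that $\bq$ is orthogonal to all $\bx_i$, which is impossible as well.
\qeds

Consider a cone of Gram matrices defined by prescribing the weak signs of some products.
Suppose a matrix of rank $r$ spans an extreme ray of this cone, and $k$ of the prescribed products vanish.
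Take any symmetric bilinear form on the span of the vectors that vanishes on these $k$ pairs.
A small multiple of it, of either sign, can be added to the scalar product without leaving the cone.
So the form is proportional to the scalar product.
In particular,
\begin{equation}\label{eq:rank}
k\ge\tfrac12r(r+1)-1.
\end{equation}

\begin{thm}{Lemma}\label{lem:six}
An admissible stress for the 3(2)-tree with negative energy satisfies \eqref{eq:six}, after renumbering the leaves.
\end{thm}

\parit{Proof.}
Consider the cone of Gram matrices of stresses in which the leaves have pairwise nonnegative products and $\ip\bq{\bx_i}\ge0\ge\ip\bq{\by_j}$.
It is defined by 15 inequalities, and by Lemma~\ref{lem:signs} it contains our stress.
Write our matrix as a sum of extreme ones.
By Lemma~\ref{lem:orthant}, in some summand $\bq\ne0$ and the leaves do not fit in an orthant.
It suffices to prove \eqref{eq:six} for this summand.

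The graph of its leaves contains a 5-cycle.
Hence $k\le10$, and $r\le4$ by \eqref{eq:rank}.
If $r=4$, then $k\ge9$, so $\bq$ is orthogonal to at least four leaves.
Then the rank-one form $\ip\bq\cdot\ip\bq\cdot$ vanishes on all $k$ pairs, contrary to extremality.
Thus $r\le3$, and Lemma~\ref{lem:pent} applies.
\qeds

\section{3(2)}\label{sec:32}

In this section $\gamma$ is a geodesic that minimizes from $\gamma(-1)=x_2$ to $\gamma(0)=p$.
We first show how to push the pole $p$ away from $x_2$.

\begin{thm}{Sliding lemma}\label{lem:slide}
Consider an admissible stress for the 3(2)-tree, a vector $\varphi$ orthogonal to $\by_1$ and $\by_2$, and numbers $0\le\mu<\kappa$.
Set $c=\gamma(\mu/(\kappa-\mu))$, and define a new stress by
\[\bx_2'=\bx_2-\mu\varphi,\qquad \bp'=\bp+\kappa\varphi,\qquad \mathbf c'=-(\kappa-\mu)\varphi,\]
keeping the other vectors.
Suppose $\bx_1,\bx_2',\bx_3,\bp',\bq$ have pairwise nonnegative products.
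Then the new stress is admissible for $c/x_1x_2x_3p(q/y_1y_2)$, and $\EE'\le\EE$.
\end{thm}

\parit{Proof.}
Admissibility follows from $\varphi\perp\by_j$.
By Lemma~\ref{lem:signs}, $\mathbf c'$ has nonpositive products with $\bx_1,\bx_2',\bx_3,\bp'$ and $\bq$.
This gives \ref{lem:jensen}(ii) for the axial points $x_2,p,c$.
It also gives $\ip\varphi\bz\ge0$ for every free $z$, so a negative product in \ref{lem:jensen}(i) can occur only at $p$.
\qeds

\parit{Proof of Theorem~\ref{thm:32}.}
Suppose that some array in $M$ has an admissible stress of negative energy.
Choose the array and the stress to maximize the number $k$ of vanishing products among the 15 nonadjacent pairs.
Passing to a summand, we may assume that the stress is extreme in the cone of admissible ones.
By Lemma~\ref{lem:six}, we may assume \eqref{eq:six}.
Set
\[\bm=\bx_2+\bp=-(\bx_1+\bx_3+\by_1+\by_2+\bq);\]
note that $\ip\bm{\bx_1}<0$.

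\emph{The vector $\bx_2$ is not orthogonal to both $\by_1$ and $\by_2$.}
Otherwise apply the sliding lemma with $\varphi=\bx_2$ and $\mu=1$.
Take the least $\kappa$ for which $\bp+\kappa\bx_2$ has nonnegative products with $\bx_1,\bx_3,\bq$.
It exists by \eqref{eq:six}, and $\kappa>1$ since $\ip\bm{\bx_1}<0$.
As $\bx_2'=0$, we get a stress of negative energy for the 3(2)-tree $c/x_1px_3(q/y_1y_2)$.
The products of $\mathbf c'$ and $\bp'$ with $\by_j$ equal the old products of $\bx_2$ and $\bp$ with $\by_j$, respectively.
In addition, $\bp'$ is orthogonal to one of $\bx_1,\bx_3,\bq$.
So $k$ has increased, a contradiction.

\emph{The vector $\bp$ is not orthogonal to both $\by_1$ and $\by_2$.}
Otherwise take $\varphi=-\bp$ and $\kappa=1$, and the largest $\mu$ for which $\bx_2+\mu\bp$ has nonnegative products with $\bx_1,\bx_3,\bq$.
Here $0<\mu<1$ and $\bp'=0$.
We get a stress of negative energy for $c/x_1x_2x_3(q/y_1y_2)$ with larger $k$.

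Both statements hold for any numbering that satisfies \eqref{eq:six}.
They give $k\le7$, so the rank is at most 3 by \eqref{eq:rank}.
By Lemma~\ref{lem:orthant} the leaves do not fit in an orthant, so we may number them as in Lemma~\ref{lem:pent}.
The rank is then exactly 3, and $k\ge5$.
At most two of the products $\ip{\bx_2}{\by_j}$, $\ip\bp{\by_j}$ vanish.
Therefore at least three of the following products vanish:
\begin{equation}\label{eq:five}
\ip{\bx_1}{\bx_3},\quad\ip{\bx_1}{\by_2},\quad\ip{\bx_3}{\by_1},\quad\ip{\bx_1}\bq,\quad\ip{\bx_3}\bq.
\end{equation}

Let $P$ be the plane spanned by $\bx_1$ and $\bx_3$, and denote the orthogonal projection to $P$ by a bar.
Since $P$ contains a diagonal of the pentagon, it has a unit normal $e_3$ with $\ip{e_3}{\by_j}>0>\ip{e_3}{\bx_2}$.
Set
\[C=\{\,\bw\in P:\ip\bw{\by_1}\ge0,\ \ip\bw{\by_2}\ge0\,\}.\]
One of the following two cases occurs:
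\begin{itemize}
\item[(A)] $\bar\by_1,\bar\by_2,\bar\bq$ have pairwise nonnegative products;
\item[(B)] $\ip{\bar\by_1}{\bar\by_2}<0$, and $\ip\bq\bw\ge0$ for all $\bw\in C$.
\end{itemize}
Indeed, if $\bx_1\perp\bx_3$, then the three projections lie in the quadrant spanned by $\bx_1$ and $\bx_3$, so (A) holds.
If $\bar\bq=0$, then (A) or (B) holds.
Otherwise \eqref{eq:five} forces $\bx_1\perp\by_2$ and $\bx_3\perp\by_1$.
Then $C$ is the acute angle spanned by $\bx_1$ and $\bx_3$, and (B) holds.

\parit{Case (A).}
The planar vectors $\bx_1,\bx_3,\bar\by_1,\bar\by_2,\bar\bq$ have pairwise nonnegative products.
So they have nonnegative coordinates in some orthonormal basis $e_1,e_2$ of $P$.
Let $m_1,m_2,m_3$ be the coordinates of $\bm$ in the basis $e_1,e_2,e_3$.
Then $m_1,m_2<0$, so $\ip{\bar\bm}{\bar\by_1}<0$.
Since $\ip\bm{\by_1}\ge0$, we get $m_3>0$.
Hence $\ip\bq{e_3}<0$.

Replace the vectors at $x_2$ and $p$ by the vectors $m_ie_i$ at three new points $c_i=\gamma(-\ip{\bx_2}{e_i}/m_i)$.
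The three coordinates of the new stress are centered at $c_1$, $c_2$ and $q$, respectively.
So $\EE'\ge0$.

The vectors $\bx_1,\bx_3,\bq$ have nonnegative products with $\bx_2$ and nonpositive products with all $m_ie_i$.
So for them a negative product in \ref{lem:jensen}(i) can occur only at $p$.
For $\by_1$ and $\by_2$ it can occur only at $c_3$.
The new axial vectors are orthogonal, so \ref{lem:jensen}(ii) holds as well.
Thus $\EE\ge0$, a contradiction.

\parit{Case (B).}
The vectors $\bar\by_1$ and $\bar\by_2$ are not opposite, since both have nonnegative products with $\bx_1$ and $\bx_3$.
So they are linearly independent, and $C$ is an acute angle that contains $\bx_1$ and $\bx_3$.
The line orthogonal to $\by_1$ and $\by_2$ is transversal to $P$.
Hence we can write
\[\bx_2=\bx_2'+\varphi,\qquad\bp=\bp'-\kappa\varphi,\]
where $\varphi\perp\by_1,\by_2$ and $\bx_2',\bp'\in P$.
By admissibility, $\bx_2',\bp'\in C$.

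Since $\ip\varphi{e_3}<0$, we have $\ip{\bar\varphi}{\bar\by_j}>0$.
So $\bar\varphi\in C$ and $\ip\varphi{\bx_1}\ge0$.
Now
\[0>\ip\bm{\bx_1}=\ip{\bx_2'+\bp'}{\bx_1}-(\kappa-1)\ip\varphi{\bx_1}\]
shows that $\kappa>1$.
Apply the sliding lemma with $\mu=1$.
All leaves of the new stress are nonnegative combinations of four vectors with pairwise nonnegative products: $\by_1$, $\by_2$ and the two sides of $C$.
So they fit in an orthant.
By Lemma~\ref{lem:orthant}, $\EE\ge\EE'\ge0$, a contradiction.
\qeds

\section{Nearly round metrics}\label{sec:round}

From now on, $g_\varepsilon$ is a family of smooth metrics on $M=\RP^n$ that is bounded in $C^4$ and converges in $C^3$ to the round metric of curvature 1 as $\varepsilon\to0$.
We assume that $\varepsilon$ is small.
The symbols $\lesssim$, $\asymp$ and $O$ involve positive constants independent of $\varepsilon$, and $o$ refers to uniform convergence as $\varepsilon\to0$.

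The diameter of $M$ is less than $1.6$.
On the covering sphere the injectivity radius exceeds $2$, and the exponential maps converge in $C^2$.
The boundary of $\TIL_p$ consists of the vectors $v$ near the sphere of radius $\frac\pi2$ for which $\exp v$ is equidistant from the two lifts of $p$.
So it is $C^2$-close to that sphere, and \emph{$M$ is CTIL}.

For $v\in\T_x$ with $|v|\le2$, let $H_v$ be the Hessian at $x$ of half the squared distance to $\exp_xv$ on the covering sphere.
For $D,X\in\T_x$, set
\[\fS(v;D,X)=-\frac{d^2}{ds^2}\Big|_{s=0}H_{v+sD}(X,X),\qquad N=|D\wedge X|^2+|D|^2|v\wedge X|^2.\]
The left-hand side of \eqref{eq:MTW} equals $-2\fS(W;Y,X)$.
Note that
\[|X||v\wedge D|\le|D||v\wedge X|+|v||D\wedge X|\lesssim\sqrt N.\]

Let $\gamma(\tau)=\exp_x(\tau v)$, and let $I$ and $J$ be the Jacobi fields along $\gamma$ with
\[I(0)=0,\quad I'(0)=D,\qquad J(0)=X,\quad J(1)=0.\]
In a parallel frame, the Jacobi equation gives
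\begin{equation}\label{eq:IJ}
I=\tau D+O(|v||v\wedge D|),\qquad J=(1-\tau)X+O(|v||v\wedge X|).
\end{equation}
We regard the curvature tensor $R$ as a symmetric form on bivectors.

Cross-curvature was expressed through Jacobi fields in \cite{FR,LM}, and its sign on the round sphere was determined by Young-Heon Kim and Robert McCann \cite{KM}.
We need a version that keeps track of the degenerate directions.

\begin{thm}{Lemma}\label{lem:cross}
Let $\fS_0$ be the value of $\fS$ for the round metric.
Then $c_0N\le\fS_0\le C_0N$ for absolute constants $c_0,C_0>0$, and
\[\fS=\fS_0+\int_0^1(\nabla^2_{I,I}R)(J\wedge\gamma',J\wedge\gamma')\,d\tau+o(N).\]
In particular, $|\fS|\lesssim N$.
\end{thm}

\parit{Proof.}
Let $\cR(z)$ be the curvature tensor at $\exp_xz$, moved to $\T_x$ by radial parallel translation.
Set $Q(J,K)=\cR(\tau v)(v\wedge J,v\wedge K)$.
Then $H_v(X,X)$ is the minimum of $\int_0^1(|J'|^2-Q(J,J))\,d\tau$ over all fields with $J(0)=X$ and $J(1)=0$.
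Differentiating this minimum twice in $v$ along $D$, we get
\[\fS=\int_0^1\ddot Q(J,J)\,d\tau+2\int_0^1\ip{\dot QJ}{\mathcal G\dot QJ}\,d\tau.\]
Here $\mathcal G$ is the inverse of $-\frac{d^2}{d\tau^2}-Q$ with zero boundary values, and
\begin{align*}
\dot Q(J,K)&=\tau\,\partial_D\cR(v\wedge J,v\wedge K)+\cR(D\wedge J,v\wedge K)+\cR(v\wedge J,D\wedge K),\\
\ddot Q(J,J)&=\tau^2\partial^2_D\cR(v\wedge J,v\wedge J)+4\tau\,\partial_D\cR(v\wedge J,D\wedge J)+2\cR(D\wedge J,D\wedge J).
\end{align*}

The tensor $R$ is $C^1$-close to the parallel tensor of constant curvature 1.
So $\cR$, $\partial\cR$ and $\mathcal G$ differ from their round counterparts by $o(1)$, and
\[\tau^2\partial_D^2\cR(\tau v)=\nabla^2_{I,I}R+o(|D|^2).\]
By \eqref{eq:IJ}, the bivectors $|D|\,v\wedge J$ and $D\wedge J$ are $O(\sqrt N)$.
By the Jacobi equation, $J$ differs from its round counterpart by $o(|v||v\wedge X|)$, so these bivectors differ from theirs by $o(\sqrt N)$.
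This proves the formula and the upper bound on $\fS_0$.

For the round metric, the partial fraction expansion of the cotangent gives
\[H_v(X,X)=|X|^2-\sum_{k\ge1}\frac{2|v\wedge X|^2}{k^2\pi^2-|v|^2}.\]
Put $w=(v+sD)\wedge X$ and $\phi=k^2\pi^2-|v+sD|^2$.
Then
\[\Big(\frac{|w|^2}\phi\Big)''=\frac2\phi\Big|w'-\frac{\phi'}\phi w\Big|^2+\frac{2|D|^2|w|^2}{\phi^2}.\]
All these terms are nonnegative.
Since $|\phi'|\lesssim|D|$, the term with $k=1$ is $\gtrsim N$.
\qeds

\parbf{The standard model.}
We will use the model configuration from the proof of the main theorem in \cite{LPZ}.
Given poles $p,q$, set $W=\log_pq$.
The map $L=d_W\exp_p\colon\T_p\to\T_q$ is short.
So we can embed $\T_p$ and $\T_q$ in $\HH$ as subspaces with $\ip XY=\ip{LX}Y$ for $X\in\T_p$ and $Y\in\T_q$.
This identifies $W$ with $LW$.
For leaves $x$ at $p$ and $y$ at $q$, put $a=\log_px$, $b=\log_qy$ and
\[\tilde p=0,\qquad\tilde q=W,\qquad\tilde x=a,\qquad\tilde y=W+b.\]
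The adjoint of $L$ is $d_{-W}\exp_q$, so the construction is symmetric in the poles.

The edges keep their lengths.
By Rauch's theorem, $|d_a\exp_pZ|^2\le|Z|^2-c|a\wedge Z|^2$ for $|a|\le2$, where $c>0$ is absolute.
Applying this along a segment in $\T_p$, we get
\begin{equation}\label{eq:slack}
|a-a'|^2-|\exp_pa-\exp_pa'|^2\ge c|a\wedge a'|^2,
\end{equation}
and likewise at $q$.
So the model can fail only at a pair $(x,y)$.
Set
\[F(x,y)=|x-y|^2-|\tilde x-\tilde y|^2,\qquad U=a-W,\qquad V=b+W.\]

Lift the path $xpqy$ to the sphere, and let $\hat F\ge F$ be defined as $F$ but with the distance on the sphere.
Put $x_t=\exp_p(W+tU)$, and \emph{assume that $|x_t-y|\le2$ on the sphere for $0\le t\le1$}.
At the point $x_t$ consider the vectors
\[X=\tfrac{d}{dt}x_t,\qquad v_0=\log_{x_t}p,\qquad D=\log_{x_t}y-v_0,\qquad v_s=v_0+sD.\]
Then
\begin{equation}\label{eq:F}
\hat F=-2\int_0^1\!\!\int_0^1(1-t)(1-s)\,\fS(v_s;D,X)\,ds\,dt.
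\end{equation}

Indeed, fix $t$.
The second derivative along our curve of half the squared distance to $\exp v$ is $G(v)=H_v(X,X)-\ip v{\nabla_XX}$.
We have $G(v_0)=|U|^2$.
Also $d_{v_0}G=0$, because $\log_px_t$ is affine in $t$.
Hence
\[G(v_1)=|U|^2-\int_0^1(1-s)\,\fS(v_s;D,X)\,ds.\]
It remains to note that $|x_t-y|^2-|tU-b|^2$ vanishes at $t=0$ together with its derivative.

The exponential maps are uniformly bi-Lipschitz on balls of radius 2.
Together with the Gauss lemma, this gives
\begin{equation}\label{eq:comp}
|X|\asymp|U|,\qquad|D|\asymp|V|,\qquad|v_0\wedge X|\asymp|W\wedge U|.
\end{equation}
Moreover, for every $s\in[0,1]$ the value of $N$ at $(v_s;D,X)$ is comparable to
\[N_t=|D\wedge X|^2+|D|^2|v_0\wedge X|^2\gtrsim|W\wedge U|^2|V|^2.\]

\section{The example}\label{sec:example}

Write the points of $\mathbb S^3$ as $(\xi,\sqrt{1-|\xi|^2}\,e^{i\theta})$, where $\xi=(\xi_1,\xi_2)$.
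We call the circle $\xi=0$ the \emph{core}.
Fix a smooth function $\eta_0\colon\RR\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.
Set $\eta(\xi)=\eta_0(\log|\xi|/\log\varepsilon)$.
Then $\eta=1$ for $|\xi|\le\varepsilon^2$ and $\eta=0$ for $|\xi|\ge\varepsilon$, while $|\xi|^j|\partial^j\eta|=o(1)$ for each $j\ge1$.

Let $g_0$ be the round metric, and define
\[g_\varepsilon=g_0-\eta\cdot\Big(2\Lambda\,\xi_1^2\xi_2^2\,d\theta^2+\frac{\Lambda^2}{16\delta}\,|\xi|^4(d\xi_1^2+d\xi_2^2)\Big).\]
The absolute constants $\Lambda,\delta>0$ are chosen below.
These metrics descend to $\RP^3$ and meet the assumptions of Section~\ref{sec:round}.
In their fourth derivatives, every term in which $\eta$ is differentiated is $o(1)$.

For a vector $Z$, put $Z'=d\xi(Z)$.
Near the core, write a bivector as $\sigma=\sigma'\wedge\partial_\theta+\sigma_0\,\partial_1\wedge\partial_2$, where $\sigma'$ is a combination of $\partial_1$ and $\partial_2$.
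The linearized change of $R(\sigma,\sigma)$ caused by the two terms in the bracket is
\[\Lambda\,\partial^2_{\sigma'}(\xi_1^2\xi_2^2)+\tfrac{\Lambda^2}{2\delta}|\xi|^2\sigma_0^2.\]
Therefore $(\nabla^2_{Z,Z}R)(\sigma,\sigma)=\eta B+o(|Z|^2|\sigma|^2)$, where
\[B=6\Lambda(Z'_1\sigma'_2+Z'_2\sigma'_1)^2-2\Lambda|Z'\wedge\sigma'|^2+\tfrac{\Lambda^2}\delta|Z'|^2\sigma_0^2.\]

\parit{Proof of \ref{thm:33}(b).}
On the core, take $v=\partial_\theta$, $D=\partial_1+\partial_2$ and $X=\partial_1-\partial_2$.
Then $v\in\TIL_x$ and $D\perp X$.
The Jacobi fields are $I=\sin\tau\cdot D$ and $J=\frac{\sin(1-\tau)}{\sin1}X$.
By Lemma~\ref{lem:cross},
\[\fS=\fS_0-8\Lambda\int_0^1\frac{\sin^2\tau\,\sin^2(1-\tau)}{\sin^21}\,d\tau+o(1).\]
Fix $\Lambda$ so large that this is negative.
\qeds

Call a triple $(v;D,X)$ at $x$ with $|v|\le2$ \emph{bad} if $\fS<\frac{c_0}4N$.

\begin{thm}{Lemma}\label{lem:bad}
For a suitable $\delta$, there is $\omega=o(1)$ such that every bad triple satisfies
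\[|v|\gtrsim1,\qquad|v\wedge D|\gtrsim|D|,\qquad|v\wedge X|\gtrsim|X|,\qquad|\xi(x)|\le\omega,\qquad|v'|\le\omega.\]
\end{thm}

\parit{Proof.}
Measure vectors by the Euclidean metric of the coordinates $(\xi,\theta)$; on the support of $\eta$ it differs from $g_\varepsilon$ by $o(1)$.
We have both
\[|Z'\wedge\sigma'|\le|Z'||\sigma|\qquad\text{and}\qquad|Z'\wedge\sigma'|\le|Z||\sigma_0|+|Z\wedge\sigma|.\]
Multiplying these and using the inequality between the arithmetic and geometric means, we get
\[B\ge-2\delta|Z|^2|\sigma|^2-\tfrac{\Lambda^2}\delta|Z\wedge\sigma|^2.\]
Take $Z=I$ and $\sigma=J\wedge\gamma'$.
Then $|Z|^2|\sigma|^2\le C_1N$ for an absolute constant $C_1$.
Fix $\delta=c_0/(8C_1)$.
Lemma~\ref{lem:cross} now gives
\[\fS\ge\tfrac{c_0}2N-O\Big(\int_0^1\eta(\gamma)\,|I\wedge J\wedge\gamma'|^2\,d\tau\Big).\]
By \eqref{eq:IJ}, the triple product is $O(|v|\sqrt N)$.
It depends only on the normal components of $I$ and $J$, so it is also $O(|v\wedge D||v\wedge X|/|v|)$.

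For a bad triple, the first bound gives $|v|\gtrsim1$ and $\int\eta(\gamma)\,d\tau\gtrsim1$.
The second then gives $|v\wedge D||v\wedge X|\gtrsim\sqrt N>0$, which implies the next two claims.
Finally, $\gamma$ spends a definite part of its time in the $\varepsilon$-neighborhood of the core.
Any limit of such geodesics as $\varepsilon\to0$ is a nonconstant round geodesic that meets the core at infinitely many times, so it runs along the core.
This gives the last two claims.
\qeds

\begin{thm}{Lemma}\label{lem:pair}
Set $r=\sqrt\omega$.
For any $p,q,x,y\in M$, either
\begin{equation}\label{eq:good}
-F(x,y)\gtrsim|W\wedge U|^2|V|^2+|W\wedge V|^2|U|^2,
\end{equation}
or the pair $(x,y)$ is \emph{exceptional}, which means that
\begin{gather*}
|W|\gtrsim1,\qquad|U|,|V|<r,\qquad|W\wedge U|\gtrsim|U|,\qquad|W\wedge V|\gtrsim|V|,\\
F(x,y)\lesssim|U|^2|V|^2.
\end{gather*}
\end{thm}

\parit{Proof.}
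By symmetry, it suffices to show that a nonexceptional pair satisfies $-F\gtrsim|W\wedge U|^2|V|^2$.
First assume that \eqref{eq:F} applies; we prove the statement for $\hat F$.
The integrand satisfies $\fS\gtrsim N_t$ at the triples that are not bad, and $|\fS|\lesssim N_t$ at all triples.
So we may assume that some triple $(v_s;D,X)$ is bad.

Suppose $|V|\ge r$, and fix $t$.
If some $s$ is bad, then $D$ is transversal to $v_s$, which is almost parallel to the core.
Hence $|D'|\gtrsim|D|\gtrsim r$.
Every bad $s$ satisfies $|v_0'+sD'|\le\omega$, so the bad values of $s$ have measure $O(\omega/r)=o(1)$.
Thus the integral over $s$ is $\gtrsim N_t$, as required.

Suppose $|V|<r$.
Then $v_s=v_0+o(1)$, so the bad triple and \eqref{eq:comp} give $|W\wedge U|\gtrsim|U|$.
Hence $N_t\asymp|U|^2|V|^2$ for all $t$.
There are two subcases.

If $|U|\ge r$, consider the plane curve $t\mapsto\xi(x_t)$.
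Its acceleration is $O(|U|^2)$.
At every $t$ that occurs in a bad triple, it lies in the disc of radius $\omega$ and has speed $\gtrsim|U|$.
So these $t$ have measure $O(\omega/|U|)=o(1)$, and again $-\hat F\gtrsim|U|^2|V|^2$.

If $|U|<r$, then $x_t=q+o(1)$.
After parallel translation to $q$, we have $v_s=-W+o(1)$ and $D=V+o(|V|)$.
The bad triple gives $|W|\gtrsim1$ and $|W\wedge V|\gtrsim|V|$.
Since $|\hat F|\lesssim|U|^2|V|^2$, the pair is exceptional.

It remains to consider the case when $|x_t-y|$ reaches $2$ on the sphere.
At the first such time $t$, the estimates above apply to $(x_t,y)$ and give $|tU-b|^2\ge4-o(1)$.
This function of $t$ is convex, and at $t=0$ it is less than $1.6^2$.
Hence $|\tilde x-\tilde y|^2\ge4-o(1)$, and $F<-1$ by the bound on the diameter of $M$.
\qeds

\parit{Proof of \ref{thm:33}(c).}
If $|W|$ is below a fixed constant, then there are no bad triples with $v=W$ and no exceptional pairs.
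So \eqref{eq:MTW} holds, and the standard model works for any number of leaves.
\qeds

\section{3(3)}\label{sec:33}

The standard model for our example can fail only when $x$ is very close to $q$ and $y$ is very close to $p$, and the failure is of fourth order.
We show that three leaves at each pole cannot detect it.

\parit{Proof of \ref{thm:33}(a).}
Suppose that, for a sequence $\varepsilon\to0$, there are arrays in $(M,g_\varepsilon)$ with admissible stresses of negative energy for the 3(3)-tree.
In terms of the standard model,
\[\EE=\Big|\sum_z\bz\otimes\tilde z\Big|^2+\sum\ip\bz\bw\big(|\tilde z-\tilde w|^2-|z-w|^2\big),\]
where the second sum runs over unordered nonadjacent pairs.
Only exceptional pairs can contribute negative terms.
In particular, $|W|\gtrsim1$.
Rescale the stress so that the maximum of $\ip{\bx_i}{\by_j}|U_i|^2|V_j|^2$ over the exceptional pairs is $1$, and number the leaves so that it is attained at $(x_1,y_1)$.
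Then every term in the formula for $\EE$ is $O(1)$.

Let $u_iW$ and $-w_jW$ be the components of $a_i=\log_px_i$ and $b_j=\log_qy_j$ along $W$.
Let $n_i$ be the coordinate of $a_i$ along the unit vector in the direction of the normal component of $a_1$.
Define $m_j$ in the same way from $b_j$ and $b_1$.
All these numbers are bounded.
Set
\[t_i=|1-u_i|+|n_i|,\qquad s_j=|1-w_j|+|m_j|.\]

Since $|W|\gtrsim1$, the norm of $L$ on $W^\perp$ stays away from $1$.
So the bound on $\sum\bz\otimes\tilde z$ controls its component along $W$ and, separately, its normal parts coming from $\T_p$ and from $\T_q$.
This gives
\begin{gather}
\sum n_i\bx_i=O(1),\qquad\sum m_j\by_j=O(1),\label{eq:H1}\\
\bq+\sum u_i\bx_i+\sum(1-w_j)\by_j=O(1),\label{eq:H2}\\
\bp+\sum w_j\by_j+\sum(1-u_i)\bx_i=O(1);\label{eq:H2'}
\end{gather}
the last two relations are equivalent by the zero sum.
From \eqref{eq:slack} we get
\begin{equation}\label{eq:H3}
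\begin{aligned}
\ip{\bx_i}{\bx_k}(u_in_k-u_kn_i)^2&\lesssim1,&\qquad\ip{\bx_i}\bq n_i^2&\lesssim1,\\
\ip{\by_j}{\by_k}(w_jm_k-w_km_j)^2&\lesssim1,&\ip{\by_j}\bp m_j^2&\lesssim1.
\end{aligned}
\end{equation}
From \eqref{eq:good}, or from the normalization if the pair is exceptional, we get
\begin{equation}\label{eq:H4}
\ip{\bx_i}{\by_j}(n_i^2s_j^2+m_j^2t_i^2)\lesssim1.
\end{equation}
Finally, $n_1\asymp t_1\to0$ and $m_1\asymp s_1\to0$.

Put $\Omega=1/(t_1s_1)$, $A_i=|n_i|\bx_i$ and $B_j=|m_j|\by_j$.
Then
\[\ip{A_1}{B_1}\asymp\Omega,\qquad\ip{A_i}{B_j}\lesssim\frac1{t_is_j}.\]
Write $\alpha\ll\beta$ if $\alpha/\beta\to0$.
Pass to a subsequence along which all signs and all choices below are constant, and any two quantities that we compare satisfy $\alpha\ll\beta$ or $\alpha\gtrsim\beta$.
Call $x_i$ \emph{far} if $t_i\gtrsim1$, and \emph{tiny} if $t_i\lesssim1/\Omega$.
Use the same words for $y_j$ and $s_j$.
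The leaves $x_1$ and $y_1$ are neither far nor tiny.

\parit{Step 1: a short combination on each side.}
We construct a signed sum $A$ of some of the $A_i$, containing $+A_1$, with $|A|\ll\sqrt\Omega$.
If $|A_1|\ll\sqrt\Omega$, take $A=A_1$.

Suppose $|A_1|\gtrsim\sqrt\Omega$.
By \eqref{eq:H3}, if $n_k<0$, then
\[\ip{A_1}{A_k}\lesssim\frac{n_1|n_k|}{(u_1|n_k|+u_kn_1)^2},\]
and the right-hand side is bounded if $u_k\gtrsim1$.
Multiplying \eqref{eq:H1} by $A_1$, we find a leaf, say $x_2$, with $n_2<0$ and $\ip{A_1}{A_2}\to\infty$.
Hence $u_2\le o(1)$, and $x_2$ is far.
There are four possibilities for $x_3$.
\begin{itemize}
\item If $n_3<0$ and $x_3$ is far, take $A=A_1-A_2-A_3$.
\item If $n_3<0$ and $x_3$ is not far, then $\ip{A_1}{A_3}\lesssim1$.
Multiplying \eqref{eq:H1} by $A_3$ gives $A_3=O(1)$.
Take $A=A_1-A_2$.
\item If $n_3\ge0$ and $|A_3|\ll\sqrt\Omega$, take $A=A_1-A_2$.
\item If $n_3>0$ and $|A_3|\gtrsim\sqrt\Omega$, take $A=A_1-A_2+A_3$.
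\end{itemize}
In each case $|A|\ll\sqrt\Omega$ by \eqref{eq:H1}.
Minus signs occur only at far leaves with $n_i<0$.
A plus sign at a leaf other than $x_1$ occurs only in the last case.
Construct $B$ in the same way.

\parit{Step 2: a tiny leaf at $p$.}
Since $|\ip AB|\ll\Omega$, the expansion of $\ip AB$ contains a negative term of size $\gtrsim\Omega$.
By symmetry, we may assume that it comes from a plus sign in $A$ and a minus sign in $B$.
Renumber so that this minus sign is at $y_2$; then $y_2$ is far and $m_2<0$.
The corresponding leaf at $p$ must be tiny.
So it is $x_3$, and we are in the last case of Step 1:
\[n_1,n_3>0>n_2,\qquad u_2\le o(1),\qquad|A_1|,|A_3|\gtrsim\sqrt\Omega,\qquad n_3\ll n_1.\]
By \eqref{eq:H4}, $\Omega\lesssim\ip{A_3}{B_2}\lesssim|m_2|/n_3$.
Hence
\begin{equation}\label{eq:pin}
n_3\ll|m_2|.
\end{equation}

\parit{Step 3: a tiny leaf at $q$.}
Put $C_k=u_k/n_k$ and $\Delta=|C_2|+1/n_3$.
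Then
\[\sum u_k\bx_k=(C_1-C_2)A_1+(C_3-C_2)A_3+C_2\sum n_k\bx_k.\]
Since $0<C_1\ll C_3\asymp1/n_3$, we can fix $i\in\{1,3\}$ with $|C_i-C_2|\asymp\Delta$.
By \eqref{eq:H3}, $\ip{A_1}{A_3}\lesssim1$ and $0\le\ip\bq{A_i}\lesssim\Delta$.
Multiplying \eqref{eq:H2} by $A_i$, we get
\[\Delta|A_i|^2\lesssim\Delta(1+|A_i|)+\sum_js_j\ip{A_i}{\by_j}.\]
So for some $j$,
\begin{equation}\label{eq:big}
n_3s_j\ip{A_i}{\by_j}\gtrsim|A_i|^2\gtrsim\Omega.
\end{equation}
By \eqref{eq:H4}, the left-hand side is $\lesssim1/s_j$.
Thus $y_j$ is tiny, and $j=3$.
By the Cauchy--Schwarz inequality, \eqref{eq:big} also gives $|\by_3|\gg1/(n_3s_3)$.

\parit{Step 4: the contradiction.}
Multiply \eqref{eq:H2'} by $\by_3$.
The terms with $\bp$, $\by_1$ and $\bx_2$ are nonnegative.
By \eqref{eq:H4}, the terms with $\bx_1$ and $\bx_3$ are $O((n_3s_3)^{-2})$, which is $\ll|\by_3|^2$.
Since $w_3\to1$, it follows that
\[-w_2\ip{\by_2}{\by_3}\gtrsim|\by_3|^2.\]
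In particular, $w_2<0$.
By \eqref{eq:H3} and \eqref{eq:pin},
\[|w_3m_2-w_2m_3|\lesssim1/|\by_3|\ll n_3\ll|m_2|.\]
Hence $m_3>0$ and $m_3\gtrsim|m_2|$.

Now \eqref{eq:H1} reads $B_1-B_2+B_3=O(1)$.
Multiplying it by $A_i$ and using \eqref{eq:H4}, we get
\[\ip{A_i}{B_3}\le\ip{A_i}{B_2}+O(|A_i|)\lesssim|m_2|/n_i+|A_i|.\]
Therefore
\[n_3s_3\ip{A_i}{\by_3}=\frac{n_3s_3}{m_3}\ip{A_i}{B_3}\lesssim s_3(1+|A_i|)\ll|A_i|^2,\]
which contradicts \eqref{eq:big}.

Thus, for small $\varepsilon$, all admissible stresses have nonnegative energy, and Lemma~\ref{lem:dual} applies.
\qeds

\section{MTW without 3(3)}\label{sec:mtw}

As in Lebedeva's argument \cite{L}, we will place the three leaves at each pole on one geodesic through that pole.

\parit{Proof of Theorem~\ref{thm:mtw}.}
Let $\xi$ be normal coordinates at a point $p$ of the round $\RP^2$, and let $\eta$ be as in Section~\ref{sec:example}.
Set $g_\varepsilon=(1+\Lambda\eta|\xi|^4)\,g_0$.
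The Hessian of the Gauss curvature is $-16\Lambda\eta\,g_\varepsilon+o(1)$.
By Lemma~\ref{lem:cross},
\[\fS=\fS_0-16\Lambda\int_0^1\eta(\gamma)\,|I|^2|J\wedge\gamma'|^2\,d\tau+o(N).\]
If $D\perp X$, then $|I|^2|J\wedge\gamma'|^2\lesssim|v|^2N$.
Also $|v|^2\int\eta(\gamma)\,d\tau=o(1)$, since $\eta$ is supported in an $\varepsilon$-disc.
So MTW holds for small $\varepsilon$.
CTIL was checked in Section~\ref{sec:round}.

For very short geodesics near $p$, the integral is approximately $\frac1{30}|D|^2|v\wedge X|^2$.
Fix a large $\Lambda$, and then a small $\varepsilon$.
For such geodesics we get
\begin{equation}\label{eq:neg}
\fS<0\qquad\text{whenever}\qquad|D\wedge X|<|D||v\wedge X|.
\end{equation}

Take $q$ at a very small distance $\ell$ from $p$.
Identify $\T_p$ and $\T_q$ with $\RR^2$ by parallel translation, so that $W=(\ell,0)$.
In \eqref{eq:F}, for $|a|,|b|\le2\ell$, we have
\[D\wedge X=V\wedge U+O\big(\ell^3(|a^\perp|+|b^\perp|)\big),\]
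where $a^\perp$ and $b^\perp$ are the second coordinates.
Indeed, $D\wedge X-V\wedge U$ is a smooth function of $(\ell,a,b)$.
It is of fourth order at the origin, since the metric is Euclidean up to second order, and it vanishes when $a^\perp=b^\perp=0$.

Now put $a=(\ell,\ell)$, $b=(-\ell,\ell)$, $x^\lambda=\exp_p(\lambda a)$ and $y^\mu=\exp_q(\mu b)$.
For the pair $(x^1,y^1)$ we have $U=V=(0,\ell)$, so
\[D\wedge X=O(\ell^4),\qquad|D||v_s\wedge X|\asymp\ell^3.\]
For the pair $(x^\lambda,y^{-\lambda})$ with $0<|\lambda|\ll\ell$ we have $V\wedge U=2\lambda^2\ell^2$, so
\[D\wedge X=O(\lambda^2\ell^2+|\lambda|\ell^4),\qquad|D||v_s\wedge X|\asymp|\lambda|\ell^3.\]
Here $F=\hat F$.
By \eqref{eq:F} and \eqref{eq:neg}, $F>0$ for all these pairs.

Fix $\ell$, and suppose that the comparison for $p/x^1x^hx^{-h}(q/y^1y^hy^{-h})$ holds for arbitrarily small $h>0$.
By the triangle inequality, each triple of leaves in a model lies on a line through its pole.
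So the model has the form $0$, $\hat q$, $\lambda\hat a$, $\hat q+\mu\hat b$, where $|\hat q|=\ell$, $|\hat a|=|a|$ and $|\hat b|=|b|$.
Put
\[\alpha=\ip{\hat a}{\hat q}-\ip aW,\qquad\beta=\ip{\hat b}{\hat q}-\ip bW,\qquad\kappa=\ip{\hat a}{\hat b}-\ip{La}b.\]
Subtracting the squared distances of the standard model, we get
\[-2\lambda\alpha+2\mu\beta-2\lambda\mu\kappa\ge F(x^\lambda,y^\mu)\qquad\text{for }\lambda,\mu\in\{0,1,h,-h\}.\]

By the first variation formula, $F(x^{\pm h},y^0)$ and $F(x^0,y^{\pm h})$ are $O(h^2)$.
Hence $\alpha,\beta=O(h)$.
The inequality for $\lambda=\mu=1$ then gives $\kappa<0$ for small $h$.
On the other hand, the sum of the inequalities for $(h,-h)$ and $(-h,h)$ gives $4h^2\kappa>0$, a contradiction.

Since $M$ is CTIL and violates a bipolar comparison, it is not MTW$^{\not\perp}$ by the main theorem of \cite{LPZ}.
\qeds

\section{Remarks}

\parbf{On Alexandrov spaces.}
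The proof of Theorem~\ref{thm:32} uses only two properties of $M$.
First, centered stresses have nonnegative energy.
Second, every minimizing geodesic extends to a 1-Lipschitz curve $\gamma\colon\RR\to M$ along which all functions $|z-\gamma(t)|^2-t^2$ are concave.
In a finite-dimensional Alexandrov space with nonnegative curvature, quasigeodesics provide such extensions \cite{P}.
So the theorem holds for these spaces too.

\parbf{On the middle class.}
The main theorem locates $\MM_{3(3)}$ among the other classes, but we have no description of it by a curvature inequality.
By Theorem~\ref{thm:mtw}, such a description cannot be a pinching condition on sectional curvature.
The counterexamples in Section~\ref{sec:mtw} and in \cite{L} suggest a test.

\begin{thm}{Question}
Suppose a Riemannian manifold meets the 3(3)-tree comparison for all arrays in which each triple of leaves lies on a geodesic through its pole.
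Does it belong to $\MM_{3(3)}$?
\end{thm}

\parbf{On dimension.}
Tree comparisons pass to products and to their factors.
Multiplying our example by a Euclidean space, we see that $\MM_{3(3)}\ne\MM_{4(1)}$ in every dimension at least 3.
The construction needs two directions normal to the core, so it says nothing about surfaces.

\begin{thm}{Question}
Are the 3(3)-tree and 4(1)-tree comparisons equivalent for surfaces?
Does local MTW$^{\not\perp}$ imply global MTW$^{\not\perp}$ for surfaces?
\end{thm}

\end{document}
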